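\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\module}{\operatorname{mod}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\mb}[1]{\mathbb{#1}}
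\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\innerprod}[1]{\langle#1\rangle}

\begin{document}

\title{Quivers of Equivariant Modules for Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an affine algebraic group $G$ act on the path algebra of an acyclic quiver $Q$, with no restriction on the group, the action, or the characteristic. We determine the quiver $Q_G$ and the global dimension of the category of equivariant modules. If $Q$ has an arrow, this category is equivalent to the category of representations of $Q_G$ exactly when the vertex stabilizers are linearly reductive. In characteristic $0$ we give the relations in all other cases. These results extend to quivers with relations. We also prove Fei's conjecture that invariant exceptional modules are coherently invariant. As an application, we show that in characteristic $0$ every homogeneous semi-invariant of a linear group has a power which is the determinant of an equivariant matrix of linear forms.
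\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field, and let a group $G$ act on a finite-dimensional algebra $A=kQ/I$. One would like to present the category $\module^G A$ of equivariant modules by a quiver with relations. For a finite group of order invertible in $k$ acting on a path algebra, this was done by Reiten and Riedtmann \cite{RR} in the cyclic case and by Demonet \cite{D} in general; see also \cite{LM}. For other finite groups, Li \cite{Li} decided when the global dimension is finite, provided that a Sylow subgroup permutes a complete set of primitive orthogonal idempotents. There are analogues for algebras in finite tensor categories \cite{EKW,HS}, where again the simple objects are finite in number.

Fei \cite[Theorem 3.3]{F} treated a class of infinite groups. He assumes that $k$ has characteristic $0$, that $G$ is connected and reductive with a graded polynomial representation theory, and that the action on $kQ$ is polynomial, fixes the vertices and preserves the span of the arrows. He shows that $kQ\# k[\M_G]^*$, where $\M_G$ is the associated monoid, is then Morita equivalent to the path algebra of an explicit quiver. The full smash product $kQ\# k[G]^*$ is left aside there, and so are groups such as $\SL_n$.

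Our main result, Theorem \ref{T:main}, removes all these assumptions and finds the exact range in which the conclusion holds. The group may be disconnected, non-reductive or non-reduced, and $A$ may have relations. We ask only that the radical of $A$ be stable, which is automatic if $Q$ is acyclic or $G$ is reduced. We compute the quiver $Q_G$ of $\module^G A$, and we prove that
$$\gldim \module^G A=\gldim A+\max_{u\in Q_0}\cd G_u,$$
where $\cd G_u$ is the cohomological dimension of the stabilizer of $u$. For $A$ not semisimple, $\module^G A$ is the category of representations of a quiver if and only if $I=0$ and every $G_u$ is linearly reductive. In characteristic $0$ we write down the relations on $Q_G$ for every $A$ and $G$ (Section \ref{ss:relations}). One step, Proposition \ref{P:linear}, is the tensor algebra argument of \cite{D,F} in a form that needs no idempotents of group algebras or Schur algebras. Fei's theorem is recovered in Remark \ref{R:Fei}. We do not treat nonlinear actions on infinite-dimensional path algebras, and we do not give relations in positive characteristic. Already for $A=k$ the latter would amount to presenting the category of rational $G$-modules.

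The $A$-modules that admit an equivariant structure are called {\em coherently $G$-invariant}. It is conjectured in \cite[Section 4]{F} that exceptional representations of $G$-stable dimension are among them. Theorem \ref{T:rigid} proves this for all rigid representations and all algebraic groups.

The purpose of these modules in \cite{F} is to produce invariants, because Schofield's determinant $c_N$ is $G$-semi-invariant when $N$ is coherently $G$-invariant. We prove a converse in characteristic $0$. Every homogeneous semi-invariant on any representation of $G$ has a power of the form $c_N$ for a suitable Kronecker quiver (Theorem \ref{T:det}). Equivalently, this power is the determinant of an equivariant matrix of linear forms, like the Young flattenings of \cite{LO}. For reductive $G$ such determinants therefore span the invariants in all sufficiently divisible degrees. For the trivial group Theorem \ref{T:det} is due to Backelin and Herzog \cite{BH}. Equivariant matrices on particular prehomogeneous spaces were used in \cite{Ma}, and equivariant determinants with affine-linear entries were studied in \cite{LR}. The choice of quiver matters. With the $n$-arrow quiver used in \cite{F} for $a\times b\times n$ tensors, no nonconstant invariant is obtained once $n\geq a+b$, and this bound is sharp (Proposition \ref{P:tensor}).

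\subsection*{Notations and Conventions}
An algebraic group is an affine group scheme of finite type over $k$, and its modules are rational. We refer to \cite[Part I]{J} for their cohomology. A formula involving $g\in G$ is meant for points with values in any commutative $k$-algebra. An arrow $u\to v$ lies in $e_v(kQ)e_u$ and acts as a map $M_u\to M_v$. For a possibly infinite quiver, $\rep Q$ is the category of representations of finite total dimension. Such a representation is {\em nilpotent} if all long paths act as zero.

\section{Algebraic Group Action}

Let $A=kQ/I$, where $Q$ is finite and $I$ is admissible. We write $J$ for the radical, $S=A/J=k^{Q_0}$, and $R=J/J^2=\bigoplus R_{uv}$, where $R_{uv}$ is spanned by the arrows $u\to v$. Let $G$ be an algebraic group acting on $A$ by automorphisms that preserve $J$.

The last condition always holds if $G$ is reduced, in particular in characteristic $0$. It also holds if $Q$ is acyclic, since $J$ is then the linear span of all commutators.

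\begin{definition}
An {\em equivariant module} is an $A$-module with a $G$-module structure such that $g(am)=g(a)g(m)$. The finite-dimensional ones form the category $\module^G A$. Their underlying $A$-modules are called {\em coherently $G$-invariant}.
\end{definition}

Equivariant modules are the $A\# k[G]^*$-modules which are rational over $k[G]^*$. Each is a union of finite-dimensional ones. So the groups $\Ext^n_{A,G}$ of $\module^G A$ can be computed by injective resolutions in the category of all equivariant modules. The global dimension is the supremum of those $n$ for which $\Ext^n_{A,G}\neq0$, and it can be tested on simple objects.

For $A=k$ the global dimension is $\cd G$, which vanishes exactly when $G$ is linearly reductive. In positive characteristic $\cd G$ is $0$ or $\infty$ \cite[Theorem 1.2]{HR}. In characteristic $0$ we have $G=U\rtimes\Gamma$ with $U$ unipotent and $\Gamma$ reductive \cite{Mos}, and by \cite{Ho}
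\begin{equation}\label{eq:Hoch}
H^p(G,Z)=H^p(\mf u,Z)^\Gamma,\qquad \mf u=\operatorname{Lie}U.
\end{equation}
Taking for $Z$ the top exterior power of $\mf u$, we see that $\cd G=\dim U$.

\subsection{Description of $Q_G$}
The group acts on $Q_0=\operatorname{Spec}S$ through its finite group of components. So the stabilizers $G_u$ and $G_{uv}=G_u\cap G_v$ are open subgroups of finite index, and $R_{uv}$ is a $G_{uv}$-module. Fix a set $\tilde Q_0$ of orbit representatives. For $u,v\in\tilde Q_0$, fix a set $O_{uv}$ of representatives of the orbits in $Gu\times Gv$.

For a $G_u$-module $V$, let $L(u,V)=\bigoplus_{g\in G/G_u}gV$ be the induced $G$-module. We make it an equivariant module by placing $gV$ at the vertex $gu$ and letting $J$ act as zero. This gives an equivalence
\begin{equation}\label{eq:S}
\prod_{u\in\tilde Q_0}\module^{G_u}k\simeq\module^G S.
\end{equation}
A simple object of $\module^G A$ is killed by $J$, because $J$ is stable and nilpotent. Hence the simple objects are
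$$L_x=L(u,V_\rho),\qquad x=(u,\rho),\quad u\in\tilde Q_0,\quad \rho\in\irr(G_u).$$

\begin{definition}\label{D:QG}
The quiver $Q_G$ has these pairs as vertices. The arrows from $x=(u,\rho)$ to $y=(v,\sigma)$ consist of a basis of
$$H_{xy}:=\Hom_S(R\otimes_SL_x,L_y)^G=\bigoplus_{(u',v')\in O_{uv}}\Hom_{G_{u'v'}}\big(R_{u'v'}\otimes (L_x)_{u'},(L_y)_{v'}\big),$$
together with a basis of $\Ext^1_{G_u}(V_\rho,V_\sigma)$ if $u=v$.
\end{definition}

\begin{theorem}\label{T:main}
Let $A$ and $G$ be as above.
\begin{enumerate}
\item $Q_G$ is the quiver of $\module^G A$, that is, its arrows $x\to y$ correspond to a basis of $\Ext^1_{A,G}(L_x,L_y)$.
\item $\gldim\module^G A=\gldim A+\max_u\cd G_u$.
\item If $Q$ has an arrow, the following are equivalent:
\begin{enumerate}
\item $\module^G A$ is equivalent to the category of representations, or of nilpotent representations, of some quiver;
\item $I=0$ and every $G_u$ is linearly reductive;
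\item $\module^G A\simeq\rep Q_G$.
\end{enumerate}
\item In characteristic $0$, $\module^G A$ is equivalent to the category of nilpotent representations of $Q_G$ satisfying the relations $\theta(r)=0$. Here $\theta$ is given by \eqref{eq:theta}, and $r$ runs through the list \eqref{eq:relations}.
\end{enumerate}
\end{theorem}

We prove (1) and (2) now, and (3) and (4) in Section \ref{S:Morita}.

\subsection{Extensions}
\begin{lemma}\label{L:ss}
For equivariant modules $X,Y$ with $X$ finite-dimensional, there is a natural spectral sequence
$$E_2^{pq}=H^p(G,\Ext_A^q(X,Y))\Rightarrow\Ext^{p+q}_{A,G}(X,Y).$$
If $X=L(u,V)$ and $Y=L(u,V')$, then $E_2^{p0}=\Ext^p_{G_u}(V,V')$, and the edge map $E_2^{p0}\to\Ext^p_{A,G}(X,Y)$ is injective.
\end{lemma}

\begin{proof}
Choose a resolution $P_\bullet\to X$ with $P_i=A\otimes Z_i$ for finite-dimensional $G$-modules $Z_i$, and an injective resolution $Y\to Y^\bullet$. The functor $\Hom_A(P_i,-)$ from equivariant modules to $G$-modules is exact. It preserves injectives, since its left adjoint $P_i\otimes-$ is exact. So $\Hom_A(P_\bullet,Y^\bullet)$ is a complex of injective $G$-modules quasi-isomorphic to $\Hom_A(P_\bullet,Y)$. Its invariants compute $\Ext_{A,G}(X,Y)$. The spectral sequence is the one for the hypercohomology of $\Hom_A(P_\bullet,Y)$.

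In the special case, Shapiro's lemma and \eqref{eq:S} give
$$E_2^{p0}=\Ext^p_{G_u}(V,V')=\Ext^p_{S,G}(X,Y).$$
By naturality with respect to $A\to S$, the edge map is the map induced by the exact functor $L(u,-)$. Follow this functor by the exact functor which forgets $A$ and restricts to $G_u$. The composite has the identity functor as a direct summand, so it is injective on $\Ext$ groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(1) and (2)]
Take $X=L_x$ and $Y=L_y$. From the resolution $0\to J\otimes_S X\to A\otimes_S X\to X\to0$ of $A$-modules we get the usual canonical identification $\Ext^1_A(X,Y)=\Hom_S(R\otimes_SX,Y)$. Thus $E_2^{01}=H_{xy}$. If $u\neq v$, then $E_2^{p0}=0$ for all $p$. If $u=v$, the differential $E_2^{01}\to E_2^{20}$ vanishes by Lemma \ref{L:ss}. In both cases
$$0\to E_2^{10}\to\Ext^1_{A,G}(L_x,L_y)\to H_{xy}\to0$$
is exact, which proves (1).

Put $e=\gldim A$ and $c=\max_u\cd G_u$. The $G$-module $\Ext_A^q(L_x,L_y)$ is induced from the $G_u$-module $\Ext_A^q((L_x)_u,L_y)$. Hence $E_2^{pq}=0$ if $p>c$ or $q>e$, and the global dimension is at most $c+e$. It is at least $c$ by Lemma \ref{L:ss}.

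For every $G$-module $Z$, the module $Z\otimes k[G]$ is injective and its space of invariants is isomorphic to $Z$. So
$$\Ext^q_{A,G}(S,S\otimes k[G])\cong\Ext_A^q(S,S),$$
which is nonzero for every integer $0\leq q\leq e$. The spectral sequence commutes with direct limits in $Y$, so the global dimension is at least $e$.

It remains to consider $0<c<\infty$ and $e<\infty$. Then $k$ has characteristic $0$ and $c=\cd G$. Put $Z=\Ext_A^e(S,S)$, and choose a finite-dimensional $Z'$ with $H^c(G,Z')\neq0$. The corner of the spectral sequence gives
$$\Ext^{c+e}_{A,G}(S,S\otimes Z^*\otimes Z')=H^c(G,Z\otimes Z^*\otimes Z').$$
Since $H^c(G,-)$ is right exact, this group maps onto $H^c(G,Z')$.
\end{proof}

\begin{example}
Let $\GL_n$, $n\geq2$, act naturally on the arrows of the $n$-arrow Kronecker quiver $K_n$. The global dimension is $1$ in characteristic $0$ and infinite otherwise.

For non-reduced groups and quivers with cycles, stability of $J$ is needed. If the Frobenius kernel of $\mb G_a$ acts on $A=k[t]/(t^p)$ by translation, then $\module^G A$ is the category of finite-dimensional vector spaces.
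\end{example}

\section{Morita Equivalence}\label{S:Morita}

\subsection{Functors}
An action on a path algebra is called {\em linear} if it permutes the idempotents $e_u$ and preserves the span of the arrows, which we then identify with $R$. For linear actions Definition \ref{D:QG} makes sense even when $kQ$ is infinite-dimensional.

\begin{proposition}\label{P:linear}
Let $Q$ be any finite quiver, and let $G$ act linearly on $kQ$ with linearly reductive stabilizers $G_u$. For $N\in\rep Q_G$, let $a\in R$ act on
$$\mathcal F(N)=\bigoplus_xL_x\otimes N_x$$
as $\sum_b b(a\otimes-)\otimes N(b)$, where $b$ runs through the arrows of $Q_G$. Then $\mathcal F$ is an equivalence $\rep Q_G\to\module^G kQ$. Moreover, $N$ is nilpotent if and only if $\mathcal F(N)$ is.
\end{proposition}

\begin{proof}
Since $kQ$ is the tensor algebra $T_S(R)$, an object of $\module^G kQ$ is an object $M$ of $\module^G S$ with a morphism $R\otimes_SM\to M$ in that category. By \eqref{eq:S}, $\module^G S$ is semisimple and $\End(L_x)=k$. So $M=\bigoplus_x L_x\otimes N_x$ functorially, with $N_x=\Hom_S(L_x,M)^G$. Then
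$$\Hom_S(R\otimes_SM,M)^G=\bigoplus_{x,y}H_{xy}\otimes\Hom(N_x,N_y).$$
The groups $\Ext^1_{G_u}$ vanish, so an element of this space is uniquely a sum $\sum_b b\otimes N(b)$ over the arrows of $Q_G$. A family of maps $N_x\to N'_x$ respects two such sums exactly when it commutes with each arrow. This proves the equivalence. On either side, nilpotence means that there is a finite filtration by subobjects with all arrows acting as zero on the quotients, and $\mathcal F$ respects this condition.
\end{proof}

For $r\in kQ$, define $\theta(r)$ by the substitution
\begin{equation}\label{eq:theta}
e_u\mapsto\sum_x e_u|_{L_x}\otimes e_x,\qquad a\mapsto\sum_b b(a\otimes-)\otimes b\quad(a\in R).
\end{equation}
Only finitely many arrows leave each vertex of $Q_G$. So the $(y,x)$-component of $\theta(r)$ lies in $\Hom(L_x,L_y)\otimes e_y(kQ_G)e_x$, and is a matrix of linear combinations of paths $x\to y$. By construction, $r$ kills $\mathcal F(N)$ if and only if all entries of these matrices vanish on $N$. We abbreviate these relations to $\theta(r)=0$.

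A general action need not permute any complete set of primitive orthogonal idempotents. For acyclic quivers a canonical cocycle corrects this.

\begin{lemma}\label{L:straighten}
Let $Q$ be acyclic, and let $G$ act on $kQ$. There is an action $*$ which permutes the $e_u$ and induces the given actions on $S$ and $R$. The two actions have isomorphic categories of equivariant modules, by an isomorphism that does not change the underlying $kQ$-modules. If all $G_u$ are linearly reductive, then $*$ is linear for a suitable choice of arrows.
\end{lemma}

\begin{proof}
On each component of $G$, put $c_g=\sum_ue_{gu}\,g(e_u)$. Then
$$c_g\in1+J,\qquad c_g\,g(e_u)=e_{gu}\,c_g\quad\text{for all }u.$$
These properties determine $c_g$, because the centralizer of the $e_u$ in $kQ$ is their span. The element $c_g\,g(c_h)$ has the properties required of $c_{gh}$, so the two are equal. Therefore
$$g*a=c_g\,g(a)\,c_g^{-1},\qquad g*m=c_g\,g(m)$$
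define the new action and the isomorphism of categories. Conjugation by $1+J$ is trivial on $S$ and on $R$.

If $G_u$ is linearly reductive, so is $G_{uv}$ by Shapiro's lemma. For one pair $(u,v)$ in each orbit, choose a $G_{uv}$-equivariant section of $e_vJe_u\to R_{uv}$, and move it around by $G$. We get an equivariant surjection $T_S(R)\to kQ$, which is bijective for dimension reasons.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(3)]
The categories in (a) have global dimension at most $1$, while $\gldim A\geq1$. So by (2), condition (a) forces $A$ to be hereditary and all $\cd G_u$ to vanish. This is (b). Under (b) the quiver $Q$ is acyclic, and (c) follows from Lemma \ref{L:straighten} and Proposition \ref{P:linear}. Clearly (c) implies (a).
\end{proof}

\begin{remark}\label{R:Fei}
If $G$ is linearly reductive, then every finite-dimensional module over $k[G]^*=\prod_\rho\End(V_\rho)$ is rational. Indeed, the product is countable, so it has a central element $z$ with pairwise distinct scalar components. The module is killed by $q(z)$ for some polynomial $q\neq0$, and almost all components of $q(z)$ are invertible. So $\module^G A$ consists of all finite-dimensional $A\# k[G]^*$-modules.

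In the setting of \cite{F}, the same argument applies to $k[\M_G]^*$, which is the product over the polynomial $\rho$. Hence $\mathcal F$ identifies the finite-dimensional $kQ\# k[\M_G]^*$-modules with the representations of the full subquiver of $Q_G$ on the polynomial vertices. Up to the convention for composing paths, this is \cite[Theorem 3.3]{F}, and no grading is needed. The argument works over any field of characteristic $0$ over which all $V_\rho$ are absolutely irreducible.
\end{remark}

\subsection{Relations}\label{ss:relations}
Let $k$ have characteristic $0$, and write $G=U\rtimes\Gamma$ as before. A reductive group of automorphisms of $A$ preserves a maximal semisimple subalgebra \cite{Mos}. We choose one preserved by $\Gamma$ and identify it with $S$. The Lie algebra $\mf u$ acts on $A$ by derivations, and trivially on $A/J$. Choose a $\Gamma$-stable complement $\mf v$ of $[\mf u,\mf u]$ in $\mf u$, and a $\Gamma$-stable $S$-subbimodule $R_0\subset J$ mapping isomorphically onto $R/\mf uR$. The space $\mf v$ generates $\mf u$, so the enveloping algebra has a presentation $\mathcal U(\mf u)=T(\mf v)/(\mf r)$ for some set $\mf r$ of relations.

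Let $B=A\#\mathcal U(\mf u)$. For $z\in\mf v$ put $c_z=\sum_uz(e_u)e_u\in J$. Differentiating $e_ve_u=\delta_{uv}e_v$ gives $[c_z,e_v]=z(e_v)$. So $z-c_z\in B$ commutes with $S$.

Let $Q^+$ be the quiver on $Q_0$ with arrow space $R_0\oplus(S\otimes\mf v)$, so that each vertex carries a copy of $\mf v$ as loops. The group $\Gamma$ acts linearly on $kQ^+$. Write $z'=1\otimes z\in kQ^+$. There is a $\Gamma$-equivariant homomorphism
$$\pi:kQ^+\to B$$
which is the inclusion on $S\oplus R_0$ and sends $z'$ to $z-c_z$.

For $a\in J$, the commutator $[z-c_z,a]$ lies in $J$ and is congruent to $z(a)$ modulo $J^2$. Since $\mf u$ acts nilpotently, $R_0$ generates $R$ as a $\mf u$-module. So iterated commutators of the $z-c_z$ with $R_0$ span $J$ modulo $J^2$. The image of $\pi$ therefore contains $A$, and so $\pi$ is surjective. Using these commutators, choose a linear lift $A\to kQ^+$, $a\mapsto\tilde a$, which is the inclusion on $S\oplus R_0$. Put $\tilde z=z'+\widetilde{c_z}$, and consider the elements
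\begin{equation}\label{eq:relations}
\tilde a\,\tilde b-\widetilde{ab},\qquad[\tilde z,\tilde a]-\widetilde{z(a)},\qquad \tilde q\qquad(a,b\in A,\ z\in\mf v,\ q\in\mf r).
\end{equation}
Here $\tilde q$ is obtained from $q$ by replacing each $z$ by $\tilde z$. We apply \eqref{eq:theta} to the action of $\Gamma$ on $kQ^+$.

\begin{proof}[Proof of Theorem \ref{T:main}(4)]
Let $B'$ be the quotient of $kQ^+$ by the elements \eqref{eq:relations}. The assignment $a\mapsto\tilde a$, $z\mapsto\tilde z$ defines a surjective homomorphism $B\to B'$, and its composite with $\pi$ is the identity of $B$. Hence $B'\cong B$.

An object of $\module^G A$ is the same as an object $M$ of $\module^\Gamma B$ on which $\mf u$ acts nilpotently. The subspaces $J^iM$ are $B$-submodules. On their successive quotients $R_0$ acts as zero and $z'$ acts as $z$. By Engel's theorem, $\mf u$ acts nilpotently on $M$ if and only if $M$ is a nilpotent representation of $Q^+$.

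By Proposition \ref{P:linear}, it only remains to see that $(Q^+)_\Gamma=Q_G$. Since $U$ acts trivially on simple modules, $\irr(G_u)=\irr(\Gamma_u)$ and $H_{xy}=\Hom_S(R_0\otimes_SL_x,L_y)^\Gamma$. The loops contribute $\Hom_{\Gamma_u}(\mf v\otimes V_\rho,V_\sigma)$, which is $\Ext^1_{G_u}(V_\rho,V_\sigma)$ by \eqref{eq:Hoch}.
\end{proof}

\begin{example}
For $\SL_2$ acting naturally on $K_2$, the quiver $Q_G$ has vertices $(1,m),(2,m)$ for $m\geq0$ and arrows $(1,m)\to(2,m\pm1)$. There are no relations.

Let $\mb G_a$ act on the arrows of $K_n$ by a single Jordan block. Then $Q_G$ has one arrow $a:1\to2$ and a loop $z_i$ at each vertex $i$. The only relation is
$$\sum_{i=0}^n(-1)^i\binom niz_2^{n-i}\,a\,z_1^i=0,$$
and the global dimension is $2$.
\end{example}

\section{Rigid Modules}

In this section the characteristic is arbitrary. A representation $M$ is {\em rigid} if $\Ext^1_Q(M,M)=0$, and {\em exceptional} if moreover $\End_Q(M)=k$. A rigid representation has a dense orbit, so it is determined by its dimension vector. An invariant exceptional object carries an action of a central extension of $G$ (compare \cite{El}), and we split this extension by a determinant. A similar device is used for finite groups acting on varieties in \cite[Lemma 2.1]{Fan}.

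\begin{theorem}\label{T:rigid}
Let $Q$ be acyclic, and let an algebraic group $G$ act on $kQ$. Every rigid representation $M$ whose dimension vector $\alpha$ is $G$-stable is coherently $G$-invariant.
\end{theorem}

\begin{proof}
By Lemma \ref{L:straighten} we may assume that $G$ permutes the $e_u$. Suppose first that $M$ is exceptional. Let $\tilde G\subset G\times\GL(M)$ be the closed subgroup of pairs $(g,\phi)$ with $\phi(am)=g(a)\phi(m)$. The kernel of $\tilde G\to G$ is the group $\mb G_m$ of scalars.

We claim that $\tilde G\to G$ has local sections. Let $C=k[G]$, let $g\in G(C)$ be the universal point, and let $M'$ be $M\otimes C$ with $a$ acting as $g(a)$. Each closed fibre of $M'$ is rigid of dimension $\alpha$, hence isomorphic to $M$. Consider the standard map of projective $C$-modules
$$\bigoplus_u\Hom(M_u,M'_u)\to\bigoplus_{a:u\to v}\Hom(M_u,M'_v).$$
On each closed fibre its cokernel is $\Ext_Q^1(M,M)=0$ and its kernel is $\End_Q(M)=k$. So the map is split surjective, and its kernel is a line bundle whose local generators are isomorphisms $M\otimes C\to M'$. This proves the claim.

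The integer $\sigma(u)=\alpha(u)-\sum_v\alpha(v)\dim R_{uv}$ depends only on the orbit $O$ of $u$. The space $M_O=\bigoplus_{u\in O}M_u$ is $\tilde G$-stable, so
$$\chi(g,\phi)=\prod_O\det(\phi|_{M_O})^{\sigma(O)}$$
is a character of $\tilde G$. On a scalar $t$ its value is $t^{\innerprod{\alpha,\alpha}}=t$, where $\innerprod{-,-}$ is the Euler form. Hence $\tilde G=\mb G_m\times\ker\chi$, and $\ker\chi\to G$ is an isomorphism. This gives the required action on $M$.

In general, write $M$ as a sum of indecomposables $M_i$ with multiplicities. The $M_i$ are exceptional \cite[Section 4]{HaR}, and their dimension vectors $\alpha_i$ are distinct. Every twist ${^gM}$ with $g\in G(k)$ is isomorphic to $M$, so $G$ permutes the $\alpha_i$ and preserves their multiplicities. By the first case, $M_i$ is equivariant for the stabilizer $G_i$ of $\alpha_i$. The induced module $\bigoplus_{g\in G/G_i}{^gM_i}$ is $G$-equivariant, and $M$ is a direct sum of such modules.
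\end{proof}

For reductive $G\subset\GL_n$, the definition in \cite{F} asks that the action extend to $k[\M_G]^*$. This is achieved by twisting with a high power of the determinant, which makes the action polynomial.

\section{Application to Invariants}

From now on $k$ has characteristic $0$. Let $K(W)$ be the Kronecker quiver $1\to2$ whose arrow space is a $G$-module $W$. A surjective $G$-map $\Phi:W^*\otimes E\to F$ defines an equivariant module $N=N_\Phi$ with $N_1=\ker\Phi$ and $N_2=E$, on which $W$ acts by contraction. It has the injective resolution
$$0\to N\to E\otimes I_2\to F\otimes I_1\to0,$$
where $I_v$ is the indecomposable injective at $v$. Schofield's semi-invariant \cite{S} is the determinant of the map obtained by applying $\Hom(M,-)$, when that map is square. In terms of a basis $w_i$ of $W$,
\begin{equation}\label{eq:cN}
c_N(M)=\det\Big(\sum_iM(w_i)^*\otimes\Phi(w_i^*):M_2^*\otimes E\to M_1^*\otimes F\Big).
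\end{equation}
In particular, on $\Rep_{(1,1)}(K(W))=W^*$ we have $c_N(z)=\det\Phi(z)$.

\begin{theorem}\label{T:det}
For all $n,d\geq1$ there is an integer $r\geq1$ with the following property. Let $Z$ be an $n$-dimensional module of any algebraic group $G$, and let $f\neq0$ be a semi-invariant form of degree $d$ on $Z$. Then there are $G$-modules $E,F$ of dimension $dr$ and an equivariant linear map $\Phi:Z\to\Hom(E,F)$ such that, in suitable bases,
$$\det\Phi(z)=f(z)^r.$$
Thus $f^r=c_N$ for a coherently $G$-invariant representation $N$ of $K(Z^*)$.
\end{theorem}

We reduce to a product of generic matrices. For that polynomial we build a representation of the quiver of Definition \ref{D:QG}, supported far from the walls of the Weyl chamber.

\subsection{Pieri Maps}
Let $V=V'\oplus kv$ have dimension $n$, and let $\xi\in V^*$ satisfy $\xi(V')=0$ and $\xi(v)=1$. For a dominant weight $\lambda\in\mb Z^n$, the restriction of the simple $\GL(V)$-module $V_\lambda$ to $\GL(V')$ is multiplicity-free. It contains $V'_\mu$ exactly when
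\begin{equation}\label{eq:interlace}
\mu_{j-1}\geq\lambda_j\geq\mu_j\qquad(1\leq j\leq n),
\end{equation}
where $\mu_0=+\infty$ and $\mu_n=-\infty$. We write $\mu\prec\lambda$ for this condition.

\begin{lemma}\label{L:Pieri}
Suppose that $\lambda$ and $\lambda^+=\lambda+\epsilon_j$ are dominant. There are $\GL(V)$-maps
$$\pi^+:V\otimes V_\lambda\to V_{\lambda^+},\qquad\pi^-:V^*\otimes V_{\lambda^+}\to V_\lambda$$
such that $\pi^+(v\otimes-)$ and $\pi^-(\xi\otimes-)$ are nonzero on $V'_\mu$ whenever $\mu\prec\lambda$ and $\mu\prec\lambda^+$.
\end{lemma}

\begin{proof}
The simple $\GL_{n+1}$-module of highest weight $\nu=(\lambda_1^+,\dots,\lambda_n^+,\lambda_n)$ contains both $V_\lambda$ and $V_{\lambda^+}$. The matrix units $E_{a,n+1}$ and $E_{n+1,a}$, $a\leq n$, span copies of $V$ and $V^*$, with $v=E_{n,n+1}$ and $\xi=E_{n+1,n}$. Let $\pi^\pm$ be their action followed by projection.

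Take two Gelfand--Tsetlin patterns with top rows $\nu,\lambda,\mu$ and $\nu,\lambda^+,\mu$ which agree elsewhere. By the Gelfand--Tsetlin formulas \cite[Theorem 2.3]{Mol}, the matrix coefficients of $v$ and $\xi$ between them are nonzero multiples of
$$\prod_{a=1}^{n+1}(\lambda_j-\nu_a+a-j)\qquad\text{and}\qquad\prod_{a=1}^{n-1}(\lambda_j+1-\mu_a+a-j).$$
By interlacing, a factor of the first product is negative for $a\leq j$ and positive for $a>j$. A factor of the second is negative for $a<j$ and positive for $a\geq j$.
\end{proof}

\subsection{Products of Matrices}
Let $V_0,\dots,V_d$ have dimensions $n_0,\dots,n_d$, with $V_0=V_d=k$ and $n_i\geq2$ for $0<i<d$. The group $H=\prod_{i=1}^d\GL(V_i)$ acts by base change on
$$\mb X=\bigoplus_{i=1}^d\Hom(V_{i-1},V_i),$$
and $p(X)=X_d\cdots X_1$ is a semi-invariant of degree $d$.

\begin{proposition}\label{P:universal}
There are nonzero $H$-modules $E,F$ of equal dimension and an equivariant linear map $\Phi:\mb X\to\Hom(E,F)$ whose determinant is a nonzero scalar times a power of $p$.
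\end{proposition}

\begin{proof}
{\em Step 1: the modules.} Let $\epsilon_{i,j}$, for $1\leq i\leq d$ and $1\leq j\leq n_i$, be the standard weights of $H$, and put $\epsilon_{0,1}=0$. The monomials of $p$ are indexed by the set $\Pi$ of sequences $\bj=(j_0,\dots,j_d)$ with $1\leq j_i\leq n_i$. Let $m=|\Pi|$. As in the tensor product construction of linear matrix factorizations (compare \cite{BH}), we use one $d$-cycle for each monomial. For $\bj\in\Pi$ define
$$\gamma_\bj(qd+i)=q\,\epsilon_{d,1}+\epsilon_{i,j_i}\qquad(q\in\mb Z,\ 0\leq i<d).$$

Let $\Sigma$ be the quotient of $\mb Z^\Pi$ by the subgroup of vectors in $d\mb Z^\Pi$ with coordinate sum $0$. The classes with coordinate sum $l$ form a finite nonempty set $\Sigma_l$. For $s\in\Sigma$ put
$$\lambda(s)=\lambda^0+\sum_{\bj\in\Pi}\gamma_\bj(s_\bj),\qquad\text{where }\lambda^0_{i,j}=(m+1)(n_i-j).$$
This does not depend on the representative of $s$. For $0<i<d$, the coordinate $\lambda(s)_{i,j}$ lies in the interval $D_{i,j}=[\lambda^0_{i,j},\lambda^0_{i,j}+m]$. Since $\min D_{i,j-1}>\max D_{i,j}$, every $\lambda(s)$ is dominant. Define
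$$E=\bigoplus_{s\in\Sigma_0}V_{\lambda(s)},\qquad F=\bigoplus_{s\in\Sigma_1}V_{\lambda(s)}.$$

{\em Step 2: the maps.} For each $\bj$, adding the basis vector $1_\bj$ is a bijection $\Sigma_0\to\Sigma_1$. If $s_\bj\equiv i\pmod d$ with $0\leq i<d$, then
\begin{equation}\label{eq:step}
\lambda(s+1_\bj)=\lambda(s)+\epsilon_{i+1,j_{i+1}}-\epsilon_{i,j_i}.
\end{equation}
Apply $\pi^+$ in the factor $i+1$ and, if $i>0$, apply $\pi^-$ in the factor $i$. In this way $X_{i+1}\in V_{i+1}\otimes V_i^*$ gives a map $V_{\lambda(s)}\to V_{\lambda(s+1_\bj)}$. The direct sum over $s\in\Sigma_0$ is an equivariant linear map $\Phi_\bj:\mb X\to\Hom(E,F)$. We take $\Phi=\sum_\bj t_\bj\Phi_\bj$ with general scalars $t_\bj$.

{\em Step 3: invertibility at one point.} Choose $V_i=V'_i\oplus kv_i$ and $\xi_i$ as above, with $v_0=v_d=1$. Let $X^0\in\mb X$ be given by $X^0_i=v_i\otimes\xi_{i-1}$. It is fixed by $H'=\prod_i\GL(V'_i)$, so each $\Phi_\bj(X^0)$ respects the $H'$-isotypic components $E_\mu$ and $F_\mu$. We claim that for each $\mu$ some $\Phi_\bj(X^0):E_\mu\to F_\mu$ is bijective.

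For $0<i<d$, let $j_i$ be the least $j$ with $\mu_{i,j}\leq\min D_{i,j}$. It exists because $\mu_{i,n_i}=-\infty$. If $j_i>1$, then
$$\mu_{i,j_i-1}>\min D_{i,j_i-1}>\max D_{i,j_i}.$$
So in all cases condition \eqref{eq:interlace} in position $(i,j_i)$ holds for every value in $D_{i,j_i}$. For $i=d$ the condition is vacuous. Let $\bj=(1,j_1,\dots,j_{d-1},1)$. By \eqref{eq:step}, the weights $\lambda(s)$ and $\lambda(s+1_\bj)$ differ only in positions $(i,j_i)$. Therefore
$$\mu\prec\lambda(s)\iff\mu\prec\lambda(s+1_\bj)\qquad\text{for all }s\in\Sigma_0.$$
Thus $s\mapsto s+1_\bj$ matches the simple summands of $E_\mu$ with those of $F_\mu$. By Lemma \ref{L:Pieri}, $\Phi_\bj(X^0)$ is an isomorphism between matched summands. This proves the claim.

It follows that the determinant of $\Phi(X^0):E_\mu\to F_\mu$ is a nonzero polynomial in the $t_\bj$. Only finitely many $\mu$ occur, so $\Phi(X^0)$ is bijective for general $t_\bj$. In particular $\dim E=\dim F$.

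{\em Step 4: the determinant.} The polynomial $\det\Phi$ is semi-invariant for some character $\prod_i\det(h_i)^{r_i}$ of $H$. It does not vanish at $X^0$, so this character is trivial on $H'$. For $0<i<d$ we have $V_i'\neq0$, and hence $r_i=0$.

Let $p(X)\neq0$. By a base change in $V_1,\dots,V_{d-1}$, which does not affect $\det\Phi$ or $p$, we may assume that
$$X_i\cdots X_1v_0=v_i,\qquad\ker(X_d\cdots X_{i+1})=V'_i\qquad(0<i<d).$$
Now let a scalar $t$ act on $V_i'$ by $t^i$ and fix $v_i$. As $t\to0$, the point $X$ tends to $(X^0_1,\dots,X^0_{d-1},p(X)X^0_d)$. Hence $\det\Phi(X)=p(X)^{r_d}\det\Phi(X^0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:det}]
If $n=1$, take $r=1$, $E=k^d$ and $F=Z\otimes E$. Let $n\geq2$, and put $V_i=S^iZ$ for $0\leq i<d$. Let $G$ act on $V_d=k$ by the character $\chi$ with $f(gz)=\chi(g)f(z)$. This defines a homomorphism $G\to H$.

For $i<d$, let $X_i(z)$ be multiplication by $z$. Let $X_d(z)$ be multiplication by $z$ followed by the linear form $S^dZ\to V_d$ that sends each $y^d$ to $f(y)$. The map $X:Z\to\mb X$ is linear and $G$-equivariant, and $p(X(z))=f(z)$. Compose it with the map of Proposition \ref{P:universal}. The exponent depends only on the dimensions $n_i$, hence only on $n$ and $d$. Finally, the map $Z\otimes E\to F$ is surjective because some $\Phi(z)$ is, so $N_\Phi$ is defined.
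\end{proof}

\begin{corollary}\label{C:span}
Let $G$ be reductive and let $Z$ be a finite-dimensional $G$-module. There is an $m\geq1$ such that, in each positive degree divisible by $m$, the invariants $k[Z]^G$ are spanned by functions $c_N$ with $N$ a coherently $G$-invariant representation of $K(Z^*)$.
\end{corollary}

\begin{proof}
Since $k[Z]^G$ is finitely generated, there is a $d$ such that $\bigoplus_lk[Z]^G_{dl}$ is generated by $k[Z]^G_d$. Take $r$ from Theorem \ref{T:det} and put $m=dr$. The space $k[Z]^G_{ml}$ is a quotient of $S^{rl}(k[Z]^G_d)$, so it is spanned by the powers $f^{rl}$ with $f\in k[Z]^G_d$. If $f^r=c_N$, then $f^{rl}=c_{N^{\oplus l}}$.
\end{proof}

\subsection{Tensors}
Corollary \ref{C:span} applies to tensors of every format, with the dual of the whole tensor space as arrow space. In \cite{F} only one tensor factor serves as arrow space. We finish by showing that the corollary fails for that choice.

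\begin{proposition}\label{P:tensor}
Let $G=\GL(W)$ with $\dim W=n$, and let $\alpha=(a,b)$ with $a,b\geq1$. Consider nonzero coherently $G$-invariant representations $N$ of $K(W)$ with $\innerprod{\alpha,\underline\dim N}=0$. If $n\geq a+b$, then $c_N=0$ on $\Rep_\alpha(K(W))$ for every such $N$. If $n=a+b-1$, then $c_N\neq0$ for some such $N$.
\end{proposition}

\begin{proof}
Let $n\geq a+b$, and suppose that $c_N(M)\neq0$. Then $\Hom(M,N)=0$. The simple module at the vertex $1$ is a quotient of $M$, so it is not a submodule of $N$. Hence $N=N_\Phi$ for some $\Phi$, with $E\neq0$. Write $\Phi_i=\Phi(w_i^*)$.

Take $0\neq\xi\in M_2^*$. There is a basis of $W$ with $\xi M(w_i)=0$ for $i>a$. Injectivity of the map in \eqref{eq:cN} gives $\bigcap_{i\leq a}\ker\Phi_i=0$. Next take $0\neq y\in M_1$. Since $n-b\geq a$, there is a basis with $M(w_i)y=0$ for $i\leq a$. Surjectivity gives $F=\sum_{i>a}\Phi_i(E)$. As $\Phi$ is $\GL(W)$-equivariant, both conclusions hold in every basis.

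A suitable one-parameter subgroup grades $E$ and $F$ so that $\Phi_i$ has degree $1$ for $i\leq a$ and degree $0$ for $i>a$. Let $l$ be the top degree of $E$. The first conclusion gives $F_{l+1}\neq0$ and the second gives $F_{l+1}=0$, a contradiction.

For $n=a+b-1$ we use the Koszul complex method of \cite{WZ}. For general $M$, the $n$ bilinear forms $\xi M(w_i)y$ have no common zero on $\mb P(M_1)\times\mb P(M_2^*)$, which has dimension $n-1$. So the twisted Koszul complex with terms $\bigwedge^iW\otimes\mathcal O(-1-i,a-i)$ is exact. Only the terms $i=a$ and $i=a-1$ have cohomology, both in degree $a-1$. The differential therefore induces an isomorphism
$$\textstyle\bigwedge^aW\otimes M_1\to\bigwedge^{a-1}W\otimes M_2.$$
Its transpose is the map in \eqref{eq:cN} for the wedge product $\Phi:W^*\otimes\bigwedge^{a-1}W^*\to\bigwedge^aW^*$.
\end{proof}

For instance, a $2\times2\times4$ tensor can be read as a $4\times4$ matrix, and its determinant is an invariant. No positive power of it is a linear combination of the $c_N$ coming from $K_4$ with the action of $\GL_4$. By Theorem \ref{T:det}, some power is a single $c_N$ coming from $K_{16}$ with the action of $\GL_2\times\GL_2\times\GL_4$.

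\begin{thebibliography}{99}

\bibitem{BH} J. Backelin and J. Herzog, \emph{On Ulrich-modules over hypersurface rings}, Commutative Algebra (Berkeley, 1987), MSRI Publ. 15, Springer, 1989, 63--68.

\bibitem{D} L. Demonet, \emph{Skew group algebras of path algebras and preprojective algebras}, J. Algebra 323 (2010), 1052--1059.

\bibitem{El} A. Elagin, \emph{Semiorthogonal decompositions of derived categories of equivariant coherent sheaves}, arXiv:0809.5166.

\bibitem{EKW} P. Etingof, R. Kinser, and C. Walton, \emph{Tensor algebras in finite tensor categories}, Int. Math. Res. Not. (2021).

\bibitem{Fan} \emph{Fan symmetries and exceptional collections on toric Fano varieties}, preprint, arXiv:2612.13018.

\bibitem{F} J. Fei, \emph{Constructing coherently $G$-invariant modules}, arXiv:1402.6021.

\bibitem{HR} J. Hall and D. Rydh, \emph{Algebraic groups and compact generation of their derived categories of representations}, arXiv:1405.1890.

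\bibitem{HaR} D. Happel and C. M. Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. 274 (1982), 399--443.

\bibitem{HS} E. Heng and M. Stroi\'nski, \emph{Algebras in fusion categories: species and hereditary algebras}, arXiv:2602.19144.

\bibitem{Ho} G. Hochschild, \emph{Cohomology of algebraic linear groups}, Illinois J. Math. 5 (1961), 492--519.

\bibitem{J} J. C. Jantzen, \emph{Representations of Algebraic Groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem{LO} J. M. Landsberg and G. Ottaviani, \emph{Equations for secant varieties of Veronese and other varieties}, Ann. Mat. Pura Appl. 192 (2013), 569--606.

\bibitem{LR} J. M. Landsberg and N. Ressayre, \emph{Permanent v. determinant: an exponential lower bound assuming symmetry and a potential path towards Valiant's conjecture}, Differential Geom. Appl. 55 (2017), 146--166.

\bibitem{LM} P. Le Meur, \emph{On the Morita reduced versions of skew group algebras of path algebras}, arXiv:1810.12612.

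\bibitem{Li} L. Li, \emph{Representations of modular skew group algebras}, arXiv:1211.0333.

\bibitem{Ma} L. Manivel, \emph{Ulrich and aCM bundles from invariant theory}, Comm. Algebra 47 (2019), 706--718.

\bibitem{Mol} A. I. Molev, \emph{Gelfand--Tsetlin bases for classical Lie algebras}, Handbook of Algebra, vol. 4, Elsevier, 2006; arXiv:math/0211289.

\bibitem{Mos} G. D. Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. 78 (1956), 200--221.

\bibitem{RR} I. Reiten and C. Riedtmann, \emph{Skew group algebras in the representation theory of Artin algebras}, J. Algebra 92 (1985), 224--282.

\bibitem{S} A. Schofield, \emph{Semi-invariants of quivers}, J. London Math. Soc. 43 (1991), 385--395.

\bibitem{WZ} J. Weyman and A. Zelevinsky, \emph{Determinantal formulas for multigraded resultants}, J. Algebraic Geom. 3 (1994), 569--597.

\end{thebibliography}

\end{document}
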